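\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{The Action of $q$-Isomonodromic Deformations on the Cohomology of Monodromy Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study the monodromy spaces of linear $q$-difference systems of arbitrary rank and degree, with integral slopes and generic simple local data. We decompose these spaces into explicit pieces indexed by graphs, and we construct an action of $\mathfrak{gl}_3$ on their cohomology. We then derive a closed formula for the action of $q$-isomonodromic deformations on the whole cohomology. Each isomonodromic shift turns out to be conjugate, under $\mathrm{SL}_3$, to multiplication by the Chern character of a line bundle. We also show that the mixed Hodge numbers have an $S_3$ symmetry.
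\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we study the space of all monodromy data of $n\times n$ systems
\begin{equation}\label{Eq:system}
Y(qx)=A(x)Y(x),\qquad A(x)=A_0+A_1x+\cdots+A_\mu x^\mu,\qquad 0<|q|<1 .
\end{equation}
Suppose for the moment that the system is Fuchsian, so that $A_0$ and $A_\mu$ are invertible. Denote their eigenvalues by $\rho_j$ and $\sigma_i$, and the zeros of $\det A(x)$ by $x_1,\ldots,x_m$, where $m=n\mu$. For generic parameters, the canonical solutions at $0$ and $\infty$ are compared by a holomorphic matrix $\varphi(x)$ on $\C^*$ with
\begin{equation}\label{Eq:theta}
\varphi_{ji}(qx)=\rho_j\sigma_i^{-1}x^{-\mu}\varphi_{ji}(x).
\end{equation}
Its determinant has simple zeros on the spirals $x_kq^{\Z}$ and no other zeros. The \textbf{monodromy space} $M$ is the variety of such matrices, modulo left and right multiplication by constant diagonal matrices. Its dimension is $2g=(n-1)(\mu n-2)$. The case $n=\mu=2$ belongs to $q$-Painlev\'e VI. For $\mu=1$, it is the space of the matrices $K$ of Lin, Tang and Xu \cite[Lemma 6.1]{LTX}, modulo the same rescalings. The definition extends to irregular systems with integral slopes (see Section~\ref{Sect:Space}).

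The space $M$ depends only on the classes of the parameters in the elliptic curve $E=\C^*/q^{\Z}$. A $q$-isomonodromic shift multiplies the parameters by powers of $q$ and preserves the monodromy data. Performed continuously, this change of parameters is a closed loop in the base of the family of monodromy spaces. The monodromy $T$ along this loop is the action of the discrete time evolution on $H^*(M)$. Our main purpose is to determine it.

\subsection{Background and Motivation}

The connection matrix was introduced by Birkhoff \cite{Bi}. Ohyama, Ramis and Sauloy began the geometric study of $M$ for $q$-Painlev\'e VI \cite{ORS,RS}. Joshi and Roffelsen identified that space with an affine Segre surface \cite{JR}, and its limit as $q\to1$ was found in \cite{JMR}. For $\mu=1$ and all $n$, Lin, Tang and Xu computed generic monodromy data in Gelfand--Zeitlin coordinates \cite{LTX}. They asked which results on $q$-Painlev\'e VI, including those on its monodromy space, have higher-rank analogs, and whether their formulas have a meaning in representation theory.

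In dimension two, the basic structural result is due to Sakai \cite{Sak}: the time evolution acts on the Picard lattice of the space of initial conditions as a translation in an affine Weyl group. It is therefore unipotent and given by a closed formula. See \cite{RoSt} for the monodromy of families of Painlev\'e monodromy surfaces. We obtain a formula of this kind for all of $H^*(M)$, in every rank and degree.

We use several earlier ideas. Hausel and Rodriguez-Villegas conjectured a curious hard Lefschetz property for character varieties \cite{HRV}, and Mellit proved it by a cell decomposition \cite{Me}. Section~\ref{Sect:Lef} follows his strategy. Harder proved a Lefschetz property for varieties with a log symplectic normal crossings compactification, including examples with elliptic boundary \cite{Ha}; we do not use a compactification. Our decomposition rests on the mechanism behind Green's formula for Hall algebras \cite{Gr} (see \cite{SX} for a geometric version), and its pieces are related to elliptic zastava \cite{FMP}. For compact hyperk\"ahler manifolds, Lefschetz operators generate the Lie algebra of Looijenga, Lunts and Verbitsky \cite{LL,Ve}, and this algebra contains the logarithms of monodromy operators \cite{So}. That picture, together with the symmetry of the elliptic Hall algebra \cite{BS} in its three parameters, suggested the theorem below.

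\subsection{Main Results}

In Section~\ref{Sect:Space}, we define $M$ under the explicit genericity conditions (G1) and (G2). In Section~\ref{Sect:Dec}, we decompose all of $M$, including its nongeneric points, into strata indexed by connected graphs. Each stratum has the cohomology of a finite quotient of a torus bundle over a power of $E$ (see Theorem~\ref{Thm:Dec} and Lemma~\ref{Lem:Ab}). In Section~\ref{Sect:Lef}, we attach a class $\omega_\gamma\in H^2(M)$ to each $\gamma\in H_1(E)$ and prove a Lefschetz property. Sections~\ref{Sect:sl3} and~\ref{Sect:Iso} then give the following theorem.

Write $H^k(M,\C)=\bigoplus_{p,r}I^{p,r;k}$ for Deligne's splitting of the mixed Hodge structure. Each of the $2n+m$ parameters $s$ defines a point $y_s\in E$ and an eigenline bundle on $M$, whose first Chern class is denoted by $c_s$. Put $\varepsilon_s=-1$ for the parameters $\rho_j$, and $\varepsilon_s=1$ for the others. Along a loop of parameters with $E$ fixed, the point $y_s$ traces a class $\gamma_s\in H_1(E,\Z)$, and $\sum_s\varepsilon_s\gamma_s=0$. We identify a cohomology class with the operator of cup product by it.

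\begin{thm}\label{Thm}
Let $M$ be the monodromy space of generic local data, Fuchsian or irregular with integral slopes, and let $\dim M=2g$. The Lie algebra $\mathfrak{gl}_3$, with matrix units $e_{ab}$, acts on $H^*(M,\C)$ with the following properties.
\begin{enumerate}
\item The space $I^{p,r;k}$ is the weight space of weight
\[
\left(p-\tfrac k2,\ r-\tfrac k2,\ g-\tfrac k2\right).
\]
There is an isomorphism $\gamma\mapsto\Omega_\gamma$ from $H_1(E,\C)$ to $\langle e_{13},e_{23}\rangle$ such that $\Omega_\gamma$ acts as $\omega_\gamma$.
\item For $\delta\in H_1(E,\C)$, define $\Lambda_\delta\in\langle e_{31},e_{32}\rangle$ by $\tr(\Lambda_\delta\Omega_\gamma)=\gamma\cdot\delta$. The monodromy along any loop of parameters with $E$ fixed is
\begin{equation}\label{Eq:main}
T=\exp\Bigl(\sum_s\varepsilon_s\,[\,c_s,\Lambda_{\gamma_s}]\Bigr).
\end{equation}
\item Suppose that $\gamma_s=a_s\delta$ with $a_s\in\Z$ and $\delta\neq0$, as is the case for every $q$-isomonodromic shift. Then $T$ is conjugate under $\mathrm{SL}_3(\C)$ to multiplication by $\exp(\sum_s\varepsilon_sa_sc_s)$.
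\end{enumerate}
\end{thm}

Thus the discrete time evolution, analytic continuation of the parameters around $0$, and multiplication by a Chern class are three components of a single triplet (see Corollary~\ref{Cor:Triplet}). The Weyl group of $\mathfrak{gl}_3$ gives the following symmetry.

\begin{cor}\label{Cor:Triality}
The polynomial
\[
\mathbb H_M(t_1,t_2,t_3)=\sum_{p,r,k}\dim I^{p,r;k}\;t_1^{p-k/2}\,t_2^{r-k/2}\,t_3^{g-k/2}
\]
in $t_1^{1/2},t_2^{1/2},t_3^{1/2}$ is a character of $\mathfrak{gl}_3$. In particular, it is symmetric in its three variables, and $I^{p,r;k}=0$ unless $p,r\geqslant k/2$.
\end{cor}

\subsection{Further Directions}

Our results leave three questions open. First, we do not treat repeated exponents or fractional slopes. Second, we do not determine $\mathbb H_M$ in general, since this requires the connecting maps between the strata. Third, we expect a combination of the classes $\omega_\gamma$ and $c_s$ to be the class of the symplectic form sought in \cite{LTX}, but we neither prove nor use this.

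\section{Monodromy Spaces}\label{Sect:Space}

In this section, we define the monodromy space in terms of bundles on $E$ and prove that it is smooth and affine. Throughout, $o$ is the origin of $E$, $dz$ is an invariant form, and cohomology has rational coefficients unless stated otherwise.

\subsection{Local Data}

\begin{defi}
\textbf{Local data} consist of line bundles $L_1,\ldots,L_n$ and $N_1,\ldots,N_n$ on $E$, of degrees $\ell_1\leqslant\cdots\leqslant\ell_n$ and $\nu_1\leqslant\cdots\leqslant\nu_n$, and of points $x_1,\ldots,x_m\in E$, with $n\geqslant2$ and $m\geqslant1$. They are \textbf{generic} if the following conditions hold.
\begin{itemize}
\item[(G1)] The $L_i$ are pairwise non-isomorphic, the $N_j$ are pairwise non-isomorphic, and the $x_k$ are distinct.
\item[(G2)] For index sets $I,J,K$ with $|I|=|J|$, the relation
\[
\bigotimes_{j\in J}N_j\cong\bigotimes_{i\in I}L_i\otimes\mathcal O\Bigl(\sum_{k\in K}x_k\Bigr)
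\]
holds if and only if the three sets are all empty or all full.
\end{itemize}
\end{defi}

We always assume that the local data are generic.

\begin{defi}
Let $\widetilde M$ be the moduli space of triples $(V,V',\varphi)$ of the following kind. The bundles $V$ and $V'$ carry increasing filtrations, whose successive quotients are identified with $L_1,\ldots,L_n$ and with $N_1,\ldots,N_n$. The map $\varphi:V\to V'$ satisfies $\operatorname{div}\det\varphi=x_1+\cdots+x_m$. The torus $\mathbb G=(\C^*)^{2n}/\C^*$ rescales the identifications. The \textbf{monodromy space} is $M=\widetilde M/\mathbb G$.
\end{defi}

In the \textbf{Fuchsian case} $\ell_i=0$, $\nu_j=\mu$, the filtrations split uniquely. Taking for $L_i$ and $N_j$ the line bundles with multipliers $\sigma_i$ and $\rho_jx^{-\mu}$, we recover \eqref{Eq:theta}. More generally, rational $q$-difference modules are equivalent to pairs of bundles on $E$, filtered by increasing slope and identified at the generic point. This statement of Kontsevich and Soibelman is proved in \cite[Theorem 1.2]{BvdP}. So $M$ describes systems with integral slopes, and the extension classes of $V$ and $V'$ are the $q$-Stokes data of \cite{RSZ}. Our proofs do not use this interpretation.

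\subsection{Smoothness}

Set
\[
\kappa=\sum_{i<i'}(\ell_{i'}-\ell_i)+\sum_{j<j'}(\nu_{j'}-\nu_j),\qquad 2g=\kappa+(n-1)(m-2).
\]

\begin{pro}\label{Pro:Smooth}
The torus $\mathbb G$ acts freely on $\widetilde M$. The space $M$ is a smooth affine variety of pure dimension $2g$, or is empty.
\end{pro}

\begin{proof}
We have $\Hom(L_{i'},L_i)=0$ for $i'>i$, and likewise for the $N_j$. Hence the pairs $(V,V')$ have no automorphisms and are parametrized by an affine space of extension classes. It follows that $\widetilde M$ is an affine scheme.

We claim that filtered endomorphisms $a$ of $V$ and $a'$ of $V'$ with $a'\varphi=\varphi a$ are one and the same scalar. The map $\varphi$ respects generalized eigenspaces, and the determinant of each block gives a relation as in (G2). So there is a single eigenvalue. After subtracting it, $a$ and $a'$ vanish on the graded pieces, and hence vanish. This proves the claim, and with it the freeness of the action.

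Let $\mathfrak n\subset\mathcal End\,V\oplus\mathcal End\,V'$ be the sheaf of strictly triangular endomorphisms. Without the condition on the determinant, the deformations of the triple are governed by the complex
\[
\mathcal C=[\,\mathfrak n\to\mathcal Hom(V,V')\,],\qquad(a,a')\mapsto a'\varphi-\varphi a,
\]
in degrees $0$ and $1$. Let $\mathcal C'$ be the subcomplex in which $\mathcal Hom(V,V')$ is replaced by the kernel of
\[
\psi\mapsto\bigl(\operatorname{Res}_{x_k}\tr(\varphi^{-1}\psi)\,dz\bigr)_k\in\C^m .
\]
By Serre duality, $H^2(\mathcal C')^*$ consists of the meromorphic maps $\chi:V'\to V$ with two properties. The only poles of $\chi$ are at the $x_k$, with principal parts proportional to those of $\varphi^{-1}$, and the holomorphic endomorphisms $\chi\varphi$ and $\varphi\chi$ preserve the filtrations. By the claim, $H^2(\mathcal C')^*=\C\varphi^{-1}$. The space $H^2(\mathcal C)^*$ consists of the holomorphic such $\chi$, so it is zero.

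Thus the space of triples is smooth at $\varphi$, of dimension $\kappa+nm$. The map $H^1(\mathcal C)\to\C^m$ has cokernel $H^2(\mathcal C')$, so it has rank $m-1$. Up to sign, it is the differential of the map $\operatorname{div}\det\varphi$ to the linear system $|x_1+\cdots+x_m|=\mathbb P^{m-1}$. Therefore $\widetilde M$ is smooth of dimension $\kappa+nm-(m-1)=2g+2n-1$. Taking the quotient by $\mathbb G$ completes the proof.
\end{proof}

We assume from now on that $M$ is nonempty. The universal bundles on $E\times M$ have graded pieces $L_i\boxtimes\xi_i$ and $N_j\boxtimes\eta_j$, where we normalize $\xi_1$ to be trivial. Let $\zeta_k$ be the cokernel of $\varphi$ at $x_k$. It is isomorphic to the kernel, by the derivative of $\varphi$. The \textbf{parameters} $s$ are the $L_i$, $N_j$ and $x_k$. Their classes $c_s$ are $c_1(\xi_i)$, $c_1(\eta_j)$ and $c_1(\zeta_k)$, and their signs $\varepsilon_s$ are $1$, $-1$ and $1$. The position $y_s$ of a point is the point itself. The position of a line bundle of degree $d$ is defined by writing it as $\mathcal O(y_s+(d-1)o)$.

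\section{Decomposition of the Monodromy Space}\label{Sect:Dec}

In this section, we stratify $M$ by the relative position of two filtrations. Section~\ref{Sect:Types} introduces the discrete and continuous invariants, and Section~\ref{Sect:Rec} reconstructs the monodromy data from them. Section~\ref{Sect:CohStrata} computes the cohomology of the strata, and Section~\ref{Sect:Fuchs} makes the Fuchsian case explicit.

\subsection{Types}\label{Sect:Types}

The bundle $V'$ has its given filtration $G_1\subset\cdots\subset G_n$. It has a second filtration $F_1\subset\cdots\subset F_{n+m}$. For $i\leqslant n$, the sheaf $F_i$ is the image of the $i$-th step of $V$. The sheaf $F_{n+k}$ is the preimage of the part of $\operatorname{coker}\varphi$ supported at $x_1,\ldots,x_k$. Put $F_0=G_0=0$ and
\begin{equation}\label{Eq:grid}
V_{ij}=F_i\cap G_j,\quad R_{ij}=\frac{V_{ij}}{V_{i-1,j}},\quad C_{ij}=\frac{V_{ij}}{V_{i,j-1}},\quad\cT_{ij}=\frac{V_{ij}}{V_{i-1,j}+V_{i,j-1}} .
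\end{equation}
The $R_{ij}$ in row $i$ filter $F_i/F_{i-1}$, and the $C_{ij}$ in column $j$ filter $N_j$. The Zassenhaus lemma gives isomorphisms
\begin{equation}\label{Eq:Zass}
\theta_{ij}:R_{ij}/R_{i,j-1}\cong\cT_{ij}\cong C_{ij}/C_{i-1,j}.
\end{equation}
In a filtration of a line bundle, the first nonzero quotient has rank one, and the later quotients are line bundles on effective divisors. This has three consequences.
\begin{itemize}
\item The $\cT_{ij}$ of rank one are the $\cT_{i,w(i)}$, for a permutation $w$ of $\{1,\ldots,n\}$.
\item Row $n+k$ has one nonzero entry, in a column $f(k)$. We put $\Delta_{n+k,f(k)}=x_k$.
\item Every other $\cT_{ij}$ with $i\leqslant n$ is a line bundle on an effective divisor $\Delta_{ij}$. Its degree $d_{ij}$ is zero unless $j>w(i)$ and $i>w^{-1}(j)$.
\end{itemize}
All remaining $\Delta_{ij}$ are taken to be zero. The map $\theta_{i,w(i)}$ is an isomorphism
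\begin{equation}\label{Eq:Pic}
L_i\Bigl(-\sum_j\Delta_{ij}\Bigr)\cong N_{w(i)}\Bigl(-\sum_{i'}\Delta_{i',w(i)}\Bigr).
\end{equation}
Let $\Gamma$ be the oriented graph on $\{1,\ldots,n\}$ with $d_{ij}$ parallel edges from $i$ to $w^{-1}(j)$. Taking degrees in \eqref{Eq:Pic} gives
\begin{equation}\label{Eq:flow}
\operatorname{in}(i)-\operatorname{out}(i)=\nu_{w(i)}-\ell_i-|f^{-1}(w(i))| ,
\end{equation}
where $\operatorname{in}(i)$ and $\operatorname{out}(i)$ count the edges entering and leaving $i$. The tensor product of \eqref{Eq:Pic} over a connected component of $\Gamma$ is a relation as in (G2). Hence $\Gamma$ is connected.

\begin{defi}
A \textbf{type} is a triple $\tau=(w,f,d)$ as above that satisfies \eqref{Eq:flow} and has a connected graph $\Gamma$. We write $X=H_1(\Gamma,\Z)$, $b=\operatorname{rank}X$, and $\fS=\prod S_{d_{ij}}$ for the group permuting parallel edges.
\end{defi}

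There are finitely many types, because every edge goes from a larger vertex to a smaller one.

Fix a type, and label the points of $\Delta_{ij}$ as $y_e$, where $e$ runs over the corresponding edges. Let $B_\tau$ be the variety of tuples $(y_e)$ for which the two sides of \eqref{Eq:Pic} are isomorphic for all $i$. The boundary map of the connected graph $\Gamma$ is onto the $0$-chains of sum zero. By the full relation in (G2), $B_\tau$ is therefore a torsor under the abelian variety $X\otimes E$. The variety $B_\tau/\fS$ of unlabelled divisors is smooth, since the conditions involve only the sums of the divisors.

The divisors determine the filtrations $R_{ij}$ and $C_{ij}$. In row $n+k$, we take the nonzero entry to be the corresponding subquotient of $N_{f(k)}$. Let $\widetilde Z_\tau$ be the variety of divisors together with isomorphisms \eqref{Eq:Zass} for all $i\leqslant n$. It is the complement of a divisor in a vector bundle over $B_\tau/\fS$. The torus $\mathbb G$ acts freely on it, because $\Gamma$ is connected. The quotient $Z_\tau$ is smooth and connected, of dimension $2b$.

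\subsection{Reconstruction}\label{Sect:Rec}

\begin{thm}\label{Thm:Dec}
The points of $M$ of type $\tau$ form a smooth, connected, locally closed subvariety $S_\tau$ of codimension $g-b$. The types can be ordered so that all initial unions of strata are open. The natural map $S_\tau\to Z_\tau$ is smooth and surjective, has acyclic fibers, and induces an isomorphism on cohomology.
\end{thm}

\begin{proof}
The type is equivalent to the collection of Hilbert polynomials of the sheaves $V'/(F_i+G_j)$. Their flattening stratification gives locally closed subschemes $\widetilde S_\tau\subset\widetilde M$, over which all sheaves in \eqref{Eq:grid} are flat. Semicontinuity gives the ordering.

Starting from a point of $\widetilde Z_\tau$, we rebuild the $V_{ij}$ one square at a time. Suppose that $V_{i-1,j-1}\subset V_{i-1,j},V_{i,j-1}$ have been constructed, together with the identifications of their quotients. Their pushout $P$ fits into an exact sequence
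\[
0\to V_{i-1,j-1}\to P\to R_{i,j-1}\oplus C_{i-1,j}\to0 .
\]
The map $\theta_{ij}$ defines the fiber product $R_{ij}\times_{\cT_{ij}}C_{ij}$, which is an extension of $\cT_{ij}$ by $R_{i,j-1}\oplus C_{i-1,j}$. To give $V_{ij}$ with its identifications is to lift this extension to an extension of $\cT_{ij}$ by $P$.

Such lifts exist locally on the base, since $\operatorname{Ext}^2$ vanishes on a curve. They form a torsor under the stack of extensions of $\cT_{ij}$ by $V_{i-1,j-1}$. This stack is $[K^1/K^0]$, where $K^0\to K^1$ is a complex of vector bundles computing $R\Hom(\cT_{ij},V_{i-1,j-1})$. So each step is smooth and surjective, has relative dimension $-\chi(\cT_{ij},V_{i-1,j-1})$, and does not change cohomology.

At each square, $V_{i-1,j-1}=V_{i-1,j}\cap V_{i,j-1}$. When the grid is full, the sheaves $F_i=V_{in}$ and $G_j=V_{n+m,j}$ therefore satisfy $F_i\cap G_j=V_{ij}$. Hence the top of this tower is $\widetilde S_\tau$. The construction is $\mathbb G$-equivariant, so the same conclusions hold for $S_\tau\to Z_\tau$.

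It remains to compute the relative dimension
\[
c=-\sum_{i'<i,\ j'<j}\chi(\cT_{ij},\cT_{i'j'}).
\]
The Euler form on $E$ is antisymmetric. The sum of $\chi(F_i/F_{i-1},F_{i'}/F_{i'-1})$ over $i'<i$ and of $\chi(N_j,N_{j'})$ over $j'<j$ is $-\kappa-nm$. We expand this sum in terms of the $\cT_{ij}$, and write $|\Gamma|$ for the number of edges. The pairs with $i'<i$ and $j'<j$ give $-2c$. The pairs with $i'<i$ and $j'>j$ cancel. The pairs in a common row give $-|\Gamma|$, and those in a common column give $-|\Gamma|-m$. Thus
\[
c=\tfrac12\bigl(\kappa+(n-1)m\bigr)-|\Gamma|=g+n-1-|\Gamma|=g-b .
\]
So $\dim S_\tau=2b+c=g+b$.
\end{proof}

\subsection{Cohomology of the Strata}\label{Sect:CohStrata}

We next replace $Z_\tau$ by a torus bundle. Let $\widetilde A_\tau$ parametrize a point of $B_\tau$, the isomorphisms \eqref{Eq:Pic}, and one further datum for each edge $e$. If $e$ belongs to the entry $(i,j)$, this datum is an isomorphism $\theta_e$ between the fibers of $R_{ij}$ and $C_{ij}$ at $y_e$. The quotient $A_\tau=\widetilde A_\tau/\mathbb G$ is a principal bundle over $B_\tau$ for the torus $H^1(\Gamma,\C^*)$, whose character lattice is $X$.

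Put $Z'=Z_\tau\times_{B_\tau/\fS}B_\tau$, so that $Z_\tau=Z'/\fS$. Evaluating the $\theta_{ij}$ at the points $y_e$ gives an $\fS$-equivariant map $\operatorname{ev}:Z'\to A_\tau$ over $B_\tau$.

\begin{lem}\label{Lem:Ab}
The map $\operatorname{ev}^*$ induces an isomorphism $H^*(A_\tau)^{\fS}\cong H^*(Z_\tau)$.
\end{lem}

\begin{proof}
Both $Z'$ and $A_\tau$ are smooth over $B_\tau$, of the same relative dimension. Hence the Gysin map $R\!\operatorname{ev}_!\Q\to\Q$ commutes with restriction to the fiber over $y\in B_\tau$, where it is Poincar\'e dual to $\operatorname{ev}_y^*$. We use the Leray spectral sequence with compact supports over $B_\tau/\fS$, followed by duality. It then suffices to show that $\operatorname{ev}_y^*$ is bijective on the invariants of the stabilizer $\fS_y$.

Let $\Gamma_y$ be obtained by merging the parallel edges that carry the same point. The units of a finite local $\C$-algebra retract onto $\C^*$. So $Z'_y$ retracts onto a torsor under $H^1(\Gamma_y,\C^*)$, and $\fS_y$ acts trivially on $Z'_y$. The map $\operatorname{ev}_y^*$ is the natural map $\bigwedge H_1(\Gamma)\to\bigwedge H_1(\Gamma_y)$. As an $\fS_y$-module, $H_1(\Gamma)$ is the sum of $H_1(\Gamma_y)$ and the reflection representations of the factors of $\fS_y$. The exterior algebra of a reflection representation has no invariants of positive degree. This proves the lemma.
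\end{proof}

The second page of the Leray spectral sequence of $A_\tau\to B_\tau$ is
\[
\mathcal K_\tau=\bigwedge\bigl(H^1(E)\otimes X^\vee\ \oplus\ X_\Q(-1)\bigr).
\]
Its differential $d$ is given by Chern classes and preserves Hodge types. The later differentials vanish for reasons of weight. We obtain an isomorphism of rings and of Hodge structures
\begin{equation}\label{Eq:model}
\Gr^WH^*(S_\tau)=H(\mathcal K_\tau,d)^{\fS}.
\end{equation}
In particular, $\Gr^W_3H^2(S_\tau)$ is a subspace of $H^1(E)\otimes X^\vee\otimes X(-1)$.

\subsection{Explicit Fuchsian Strata}\label{Sect:Fuchs}

\begin{pro}\label{Pro:Open}
In the Fuchsian case, $M$ is nonempty and irreducible. Its open stratum $S_0$ has $w(i)=n+1-i$ and $f\equiv1$, and its edges are $\mu i$ edges from $i+1$ to $i$ for each $i<n$. Moreover, $H^1(S_0)=0$.
\end{pro}

\begin{proof}
A stratum is open exactly when $b=g$, that is, when $|\Gamma|=\mu n(n-1)/2$. By \eqref{Eq:flow}, at most $\mu i$ edges enter $\{1,\ldots,i\}$. Summing over $i<n$ gives $|\Gamma|\leqslant\mu n(n-1)/2$. Equality forces $f\equiv w(n)$, and forces $\Gamma$ to be the stated graph. Then $w(i)>w(i+1)$ for all $i$. For this type, $X_\Q$ has no $\fS$-invariants, so $H^1(S_0)=0$ by \eqref{Eq:model}.
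\end{proof}

For $n=2$, the graph of a type has $d$ parallel edges, with $1\leqslant d\leqslant\mu$. There are $\binom{2\mu}{\mu-d}$ types for each $d$. For $q$-Painlev\'e VI, we obtain $S_0$ and four affine lines.

\section{The Lefschetz Property}\label{Sect:Lef}

In this section, we construct the classes $\omega_\gamma$ and compute their restrictions to all strata. The Lefschetz property then follows from \eqref{Eq:model}.

\subsection{Classes Attached to Cycles}\label{Sect:omega}

For an automorphism $\psi$ of a complex vector bundle, let $\ch^3(\psi)$ be the component of degree three of its odd Chern character. This class is additive and homotopy invariant. For an algebraic automorphism over an affine variety, it is pulled back from a generator of $H^3(\mathrm{GL}_N)=\Q(-2)$ for large $N$.

Choose an affine open set $U\subset E$ that avoids the $x_k$, trivializations of the $L_i$ and $N_j$ on $U$, and a point $u\in U$. On the affine variety $U\times M$, split the filtrations of the universal bundles. Then $\varphi$ becomes an isomorphism $\bigoplus\xi_i\to\bigoplus\eta_j$. For $\gamma\in H_1(U)$, define the slant product
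\begin{equation}\label{Eq:omega}
\omega_\gamma=\ch^3\bigl(\varphi(u)^{-1}\varphi\bigr)/\gamma\in H^2(M).
\end{equation}
This is a morphism of mixed Hodge structures $H_1(U)(-2)\to H^2(M)$. Its part of weight three is a morphism
\[
H_1(E)(-2)\to\Gr_3^WH^2(M),
\]
which we also denote by $\gamma\mapsto\omega_\gamma$. Let $\gamma^\vee\in H^1(E)$ be the Poincar\'e dual of $\gamma$.

\begin{pro}\label{Pro:Restrict}
The restriction of $\omega_\gamma$ to $\Gr^W_3H^2(S_\tau)$ is $\pm\gamma^\vee\otimes\mathrm{id}_X$, with a sign independent of $\gamma$.
\end{pro}

\begin{proof}
Regard the restriction as a class on $A_\tau$. Scaling one $\theta_e$ defines an action of $\C^*$ on $A_\tau$, and hence a contraction $\iota_e:H^2(A_\tau)\to H^1(A_\tau)(-1)$. On $\mathcal K_\tau$, it is contraction with the image of $e$ in $X^\vee$, and these images span $X^\vee$. So it suffices to prove
\begin{equation}\label{Eq:contract}
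\iota_e\omega_\gamma=\pm y_e^*\gamma^\vee,
\end{equation}
with a sign independent of $e$. Let $\widetilde A^\circ\subset\widetilde A_\tau$ be the dense open set where parallel edges carry distinct points. The pullback $H^1(A_\tau)\to H^1(\widetilde A^\circ)$ is injective, so we may check \eqref{Eq:contract} on $\widetilde A^\circ$. The map $\operatorname{ev}$ is invertible there, which gives an \'etale map $\widetilde A^\circ\to\widetilde Z_\tau$.

On $\widetilde M$, the bundles $\xi_i$ and $\eta_j$ are trivial. So $\varphi$ has a class $[\varphi]\in K_1(U\times\widetilde M)$, and $\omega_\gamma$ pulls back to $\ch^3[\varphi]/\gamma$. We compute $[\varphi]$ in Deligne's category of virtual objects \cite[\S4]{De87}. For coherent sheaves on a smooth variety, this is a Picard groupoid whose automorphism groups are $K_1$. A filtration of a sheaf $\mathcal F$ gives an isomorphism $[\mathcal F]\cong\bigotimes[\operatorname{gr}\mathcal F]$. These isomorphisms are compatible with refinement, with exchange of direct summands, and with flat pullback. The class $[\varphi]$ is the composite
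\[
\bigotimes_i[L_i]\cong[V']\cong\bigotimes_j[N_j],
\]
viewed as an automorphism of $[\mathcal O^n]$.

Over $U\times\widetilde S_\tau$, refine $F$ by $G$, and $G$ by $F$. The two refinements are maximal chains in the distributive lattice generated by the $V_{ij}$. Any two maximal chains are joined by moves that exchange two direct summands. So both give the same isomorphism $[V']\cong\bigotimes[\cT_{ij}]$. It follows that $[\varphi]$ is the pullback of the class $\Theta\in K_1(U\times\widetilde Z_\tau)$ defined by
\[
\bigotimes_i[L_i]\cong\bigotimes_{i,j}[R_{ij}/R_{i,j-1}]\xrightarrow{\ \bigotimes\theta_{ij}\ }\bigotimes_{i,j}[C_{ij}/C_{i-1,j}]\cong\bigotimes_j[N_j].
\]
Since $H^*(\widetilde Z_\tau)\cong H^*(\widetilde S_\tau)$, the class to be computed is $\ch^3(\Theta)/\gamma$.

Over $\widetilde A^\circ$, each torsion sheaf $\cT_{ij}$ is a direct sum of line bundles $\cT_e$ on the divisors $\{x=y_e\}$. Multiplying $\theta_e$ by $\lambda\in\C^*$ adds to $\Theta$ the class of the automorphism $\lambda$ of $\cT_e$, which is the product $[\cT_e]\cdot[\lambda]$. Hence it adds to $\ch^3(\Theta)$ the cup product of the class of $\{x=y_e\}$ with the generator of $H^1(\C^*)$. The slant product of this divisor class with $\gamma$ is $\pm y_e^*\gamma^\vee$. This proves \eqref{Eq:contract}.
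\end{proof}

The kernel of restriction from $H^2(M)$ to a dense open set is spanned by divisor classes, which have weight two. So Proposition~\ref{Pro:Restrict}, applied to the open strata, shows that $\omega_\gamma\in\Gr^W_3H^2(M)$ is independent of all choices.

\subsection{The Lefschetz Isomorphisms}

Choose a basis $\beta_1,\beta_2$ of $H_1(E,\C)$ with $\beta_1^\vee\in H^{1,0}$ and $\beta_2=\overline{\beta_1}$. Put $\omega_a=\omega_{\beta_a}$. These classes have Hodge types $(2,1)$ and $(1,2)$. Deligne's splitting \cite{De71} is multiplicative, and we use it to identify the rings $H^*(M,\C)$ and $\Gr^WH^*(M,\C)$.

\begin{pro}\label{Pro:Lef}
For all $j\geqslant0$, the following maps are isomorphisms:
\[
\omega_1^j:I^{g-j,r;k}\to I^{g+j,r+j;k+2j},\qquad
\omega_2^j:I^{p,g-j;k}\to I^{p+j,g+j;k+2j}.
\]
\end{pro}

\begin{proof}
Say that a space graded by Hodge types has \emph{center} $a$ if, for all $j$, the operator $\omega_1^j$ maps the part with $p=a-j$ bijectively onto the part with $p=a+j$. We have
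\[
\mathcal K_\tau\otimes\C=\bigwedge\bigl(H^{1,0}\otimes X^\vee\oplus X_\C\bigr)\otimes\bigwedge\bigl(H^{0,1}\otimes X^\vee\bigr),
\]
and $p$ is the degree in the first factor. By Proposition~\ref{Pro:Restrict}, $\omega_1$ is a nondegenerate element of degree two in this factor, which has $2b$ generators. Hence $\mathcal K_\tau\otimes\C$ has center $b$. The differential and $\fS$ preserve $p$ and commute with $\omega_1$. By \eqref{Eq:model}, $\Gr^WH^*(S_\tau,\C)$ has center $b$.

Let $O$ be the initial union of strata ending with $S_\tau$, and put $c=g-b$. The Gysin sequence
\[
\cdots\to H^{k-2c}(S_\tau)(-c)\to H^k(O)\to H^k(O\setminus S_\tau)\to\cdots
\]
is an exact sequence of mixed Hodge structures and of $H^*(M)$-modules. Its first term has center $b+c=g$. By induction and the five lemma, $H^*(M,\C)$ has center $g$. Complex conjugation on $\Gr^W$ gives the statement for $\omega_2$.
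\end{proof}

\section{The Action of $\mathfrak{gl}_3$}\label{Sect:sl3}

In this section, we prove Theorem~\ref{Thm}(1). One copy of $\mathfrak{sl}_2$ comes from Proposition~\ref{Pro:Lef}. A second copy comes from varying the elliptic curve.

\subsection{Variation of the Local Data}

Fix the degrees $\ell_i$ and $\nu_j$. Let $\mathcal B$ be the variety of generic local data on elliptic curves with a full level three structure. It is smooth over the modular curve, and its fibers are nonempty open subsets of $E^{2n+m-1}$.

\begin{lem}\label{Lem:Family}
The groups $H^k(M)$ form local systems on $\mathcal B$. The group $\mathrm{GL}(H^1(E))$ acts on $\Gr^WH^*(M)$ by ring automorphisms. This action induces the Hodge decomposition, and the map $\gamma^\vee\mapsto\omega_\gamma$ is $\mathrm{SL}(H^1(E))$-equivariant. Loops in $\mathcal B$ with $E$ fixed act trivially on $\Gr^WH^*(M)$.
\end{lem}

\begin{proof}
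The set of types is constant on $\mathcal B$, and the proofs of Proposition~\ref{Pro:Smooth}, Theorem~\ref{Thm:Dec} and Lemma~\ref{Lem:Ab} apply to the whole family. Let $\mathcal H$ be the variation of Hodge structure $H^1(E)$ on $\mathcal B$.

The family of the $A_\tau$ is a torus bundle over a smooth proper family. Its cohomology sheaves with compact supports are therefore locally constant. Their weight-graded pieces are subquotients of sums of Tate twists of tensor powers of $\mathcal H$. The same follows for $Z_\tau$ and $S_\tau$, and then for $M$ by the long exact sequences. The family of the $M$ is smooth, so duality gives the same conclusion for ordinary cohomology. All these local systems are variations of mixed Hodge structure, and all the maps used, including cup product, are morphisms of variations \cite{Sai}.

The monodromy of $\mathcal H$ is Zariski dense in $\mathrm{SL}_2$. So the Tate twists of the symmetric powers of $\mathcal H$ are absolutely irreducible and pairwise non-isomorphic. Their direct sums form a tensor category equivalent to the category of representations of $\mathrm{GL}_2$. Polarizable pure variations are semisimple, so $\Gr^WH^*(M)$ is a ring in this category. This gives the action and the statement on loops. Finally, restriction to the open strata is equivariant and is injective on $\Gr^W_3H^2$. Hence the equivariance of $\omega$ follows from Proposition~\ref{Pro:Restrict}.
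\end{proof}

\subsection{The Chevalley Relations}

\begin{proof}[Proof of Theorem~\ref{Thm}(1)]
Let $e_{12}$ and $e_{21}$ be the standard nilpotent elements of $\mathfrak{sl}(H^1(E,\C))$ for the basis $\beta_1^\vee,\beta_2^\vee$. By Lemma~\ref{Lem:Family}, they act as derivations of Hodge types $(1,-1)$ and $(-1,1)$. Moreover,
\[
e_{12}(\omega_2)=\omega_1,\qquad e_{21}(\omega_2)=0,\qquad h_1:=[e_{12},e_{21}]=p-r .
\]
Here $p$, $r$ and $k$ denote the grading operators. Let $e_{23}$ be cup product with $\omega_2$. By Proposition~\ref{Pro:Lef}, there is a unique operator $e_{32}$ that forms an $\mathfrak{sl}_2$-triple with $e_{23}$ and $h_2:=r-g$. By uniqueness, $e_{32}$ has Hodge type $(-1,-2)$ and degree $-2$.

The Hodge types show that $h_1$ and $h_2$ act on these four operators according to the Cartan matrix of type $A_2$. The relation $e_{21}(\omega_2)=0$ gives $[e_{21},e_{23}]=0$. Next, $[e_{12},e_{23}]$ is cup product with $\omega_1$, so it commutes with $e_{23}$. Thus $e_{12}$ has weight $-1$ for $\operatorname{ad}h_2$ and is killed by $(\operatorname{ad}e_{23})^2$. In a finite-dimensional $\mathfrak{sl}_2$-module, such a vector is a lowest weight vector. Hence $[e_{32},e_{12}]=0$.

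Each raising generator is now a lowest weight vector of weight $-1$ for the other $\mathfrak{sl}_2$, and the dual statement holds for the lowering generators. The Serre relations follow from finite-dimensionality. We obtain an action of $\mathfrak{sl}_3$, in which $e_{13}$ acts as $\omega_1$. The operator $p+r+g-\frac32k$ commutes with the four generators. So the action extends to $\mathfrak{gl}_3$ by
\[
e_{11}=p-\tfrac k2,\qquad e_{22}=r-\tfrac k2,\qquad e_{33}=g-\tfrac k2 .
\]
We put $\Omega_{\beta_a}=e_{a3}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Triality}]
The Weyl group permutes the three coordinates of the weights and preserves multiplicities. Since $M$ is affine, $H^k(M)=0$ for $k>2g$. So the third coordinate of every weight is nonnegative, and hence so are the first two.
\end{proof}

\section{The Action of $q$-Isomonodromic Deformations}\label{Sect:Iso}

In this section, we fix $E$ and a loop $\alpha$ in $\mathcal B$ lying over $E$. We first compute its monodromy $T$ on the classes $\omega_\gamma$, and then show that this determines $T$. We end with the systems of \cite{LTX} and two explicit examples.

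\subsection{Variation of the Classes}

\begin{lem}\label{Lem:Var}
For a universal choice of the direction of parallel transport, we have
\[
Tc_s=c_s,\qquad T\omega_\gamma=\omega_\gamma+\sum_s\varepsilon_s(\gamma\cdot\gamma_s)\,c_s .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{Lem:Family}, $T$ is trivial on $W_2H^2(M)$, which contains the $c_s$. We may therefore use the representative \eqref{Eq:omega} for $\omega_\gamma$. Take for $U$ the complement of $o$ and the $y_s$. Trivialize each line bundle $\mathcal O(y_s+(d-1)o)$ by its canonical rational section, and represent $\gamma$ by a smooth loop in $U$.

Map the cylinder $C=\gamma\times[0,1]$ to $E\times\mathcal B$ by $(x,t)\mapsto(x,\alpha(t))$. After a perturbation of $\alpha$, it meets the divisors $\{x=y_s\}$ transversally and at distinct points. Its intersection number with $\{x=y_s\}$ is $\gamma\cdot\gamma_s$, up to a universal sign. Remove small discs around the intersection points, and call the remaining surface $C^\circ$.

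Over $C^\circ$, the canonical sections and smooth splittings of the filtrations turn $\varphi$ into an isomorphism $\bigoplus\xi_i\to\bigoplus\eta_j$. Composing with the inverse of its value along a path $(u(t),t)$ in $C^\circ$ gives an automorphism $\psi$. The family of monodromy spaces over $C^\circ$ is pulled back from $[0,1]$. By Lemma~\ref{Lem:Family}, its cohomology is $H^*(C^\circ)\otimes H^*(M)$. Hence $\ch^3(\psi)/\partial C^\circ=0$.

The two ends of the cylinder contribute the difference between $\omega_\gamma$ and its parallel transport. Consider a small circle around a positive intersection with $\{x=y_s\}$, and put $v=x-y_s$ in a local coordinate. On this circle, $\psi$ is homotopic to an automorphism that extends over the disc, multiplied by one of the following:
\begin{itemize}
\item $v$ acting on $\xi_i$, if $s=L_i$;
\item $v^{-1}$ acting on $\eta_j$, if $s=N_j$;
\item $v$ acting on the kernel line of $\varphi$, which is isomorphic to $\zeta_k$, if $s=x_k$.
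\end{itemize}
For multiplication by $v$ on a line bundle, $\ch^3$ is the cup product of the winding class of $v$ with the first Chern class. So the circle contributes $\varepsilon_sc_s$. A negative intersection contributes $-\varepsilon_sc_s$. Summing over the circles proves the formula.
\end{proof}

\subsection{Proof of the Monodromy Formula}

\begin{proof}[Proof of Theorem~\ref{Thm}(2) and (3)]
By Lemma~\ref{Lem:Family}, $T$ is a ring automorphism that is trivial on $\Gr^W$. So $N=\log T$ is a derivation that strictly lowers the weight filtration. Lemma~\ref{Lem:Var} gives
\begin{equation}\label{Eq:comm}
[N,\Omega_\gamma]=\sum_s\varepsilon_s(\gamma\cdot\gamma_s)\,c_s .
\end{equation}

By Corollary~\ref{Cor:Triality}, $W_2H^2(M)$ has type $(1,1)$, so $e_{12}$ and $e_{21}$ annihilate it. Hence the operator $c_s$ commutes with the upper-left $\mathfrak{gl}_2$. It also commutes with $\Omega_\gamma$, and it satisfies $[c_s,e_{33}]=c_s$. We have
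\[
[\Lambda_\delta,\Omega_\gamma]\equiv(\gamma\cdot\delta)\,e_{33}\pmod{\mathfrak{gl}_2}.
\]
The Jacobi identity therefore gives
\[
\bigl[[c_s,\Lambda_\delta],\Omega_\gamma\bigr]=\bigl[c_s,[\Lambda_\delta,\Omega_\gamma]\bigr]=(\gamma\cdot\delta)\,c_s .
\]
Thus $N_0=\sum_s\varepsilon_s[c_s,\Lambda_{\gamma_s}]$ also satisfies \eqref{Eq:comm}. It changes $p+r$ by $2-3=-1$.

The difference $N-N_0$ commutes with $e_{13}$ and $e_{23}$, and so does each of its bihomogeneous components. An operator commuting with $e_{13}$ is a sum of highest weight vectors for the corresponding $\mathfrak{sl}_2$, so it cannot decrease $p$. Likewise, an operator commuting with $e_{23}$ cannot decrease $r$. But every component of $N-N_0$ decreases $p+r$. Hence $N=N_0$, which is \eqref{Eq:main}.

For (3), put $c=\sum_s\varepsilon_sa_sc_s$, so that $N=[c,\Lambda_\delta]$. We may assume $c\neq0$. The operator $c$ is a highest weight vector of weight $(0,0,-1)$. It therefore generates a copy of $(\C^3)^*$ in $\operatorname{End}H^*(M,\C)$, with basis $c$, $[c,e_{31}]$, $[c,e_{32}]$. The group $\mathrm{SL}_3(\C)$ acts transitively on the nonzero vectors of this representation. So $N$ is conjugate to $c$.
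\end{proof}

\begin{cor}\label{Cor:Triplet}
Let $\mathfrak h$ be the complex span of the classes $\sum_s\varepsilon_sa_sc_s$ with $\sum_s\varepsilon_sa_s=0$. The operators $c$ and $[c,\Lambda_\delta]$, for $c\in\mathfrak h$ and $\delta\in H_1(E,\C)$, commute with one another. Thus $H^*(M,\C)$ is an $\mathrm{SL}_3$-equivariant module over the polynomial ring $\operatorname{Sym}(\mathfrak h\otimes(\C^3)^*)$.
\end{cor}

\begin{proof}
We may take the $a_s$ and $\delta$ to be integral. The generic local data form a Zariski open subset of $E^{2n+m-1}$, so some loop has $\gamma_s=a_s\delta$. Hence $[c,\Lambda_\delta]$ is the logarithm of a monodromy operator. By \eqref{Eq:main}, the monodromy depends only on the classes $\gamma_s$, so the monodromy group is abelian. It commutes with the $c_s$ by Lemma~\ref{Lem:Var}.
\end{proof}

\subsection{Explicit Fuchsian Formulas}

For the system with coefficient matrix $Ax+B$, the shift $u_k\mapsto qu_k$ of \cite{LTX} multiplies $\sigma_k$ by $q$ and divides $x_k$ by $q$. The same shift makes sense in every degree $\mu$. Let $\delta\in H_1(E,\Z)$ be the class of a path from $1$ to $q$. By Theorem~\ref{Thm}, this shift acts on $H^*(M,\C)$ as
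\begin{equation}\label{Eq:Tk}
T_k=\exp\bigl[\,c_1(\xi_k)-c_1(\zeta_k),\ \Lambda_\delta\,\bigr].
\end{equation}
It is conjugate to multiplication by the Chern character of $\xi_k\otimes\zeta_k^{-1}$. The following proposition shows that this action is nontrivial.

\begin{pro}
In the Fuchsian case with $g>0$, the operator $T_k$ has infinite order on $H^2(M)$.
\end{pro}

\begin{proof}
Projection from $N_1$ to the cokernel of $\varphi$ at $x_k$ is a section of $\eta_1^{-1}\otimes\zeta_k$. It vanishes exactly where $f(k)\neq1$, and this locus is disjoint from $S_0$. The locus is nonempty. Indeed, take the type of $S_0$, set $f(k)=2$, and delete one edge from $n$ to $n-1$. The result is again a type, because $g>0$ gives $\mu(n-1)\geqslant2$.

Since $H^1(S_0)=0$ by Proposition~\ref{Pro:Open}, the classes of the prime divisors in $M\setminus S_0$ are linearly independent. Hence $c_1(\zeta_k)\neq c_1(\eta_1)$. The order of the $N_j$ is arbitrary in the Fuchsian case, so the same holds for every $\eta_j$. Transposing $\varphi$ and twisting by a line bundle of degree $\mu$ identifies $M$ with another Fuchsian monodromy space. There the roles of $\eta_j$ and $\zeta_k$ are played by $\xi_j^{-1}$ and $\zeta_k^{-1}$. So $c_1(\xi_k)\neq c_1(\zeta_k)$, and Lemma~\ref{Lem:Var} completes the proof.
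\end{proof}

Finally, consider the two cases with $g=1$. In both, the lattice $X$ of $S_0$ is the sign representation of $\fS=S_2$. By \eqref{Eq:model},
\[
H^0(S_0)=\Q,\qquad\Gr^WH^2(S_0)=\Q(-1)\oplus H^1(E)(-1),
\]
and the other groups vanish. The remaining types are trees, and their strata are affine lines. Equation \eqref{Eq:flow} gives four of them for $(n,\mu)=(2,2)$ and five for $(n,\mu)=(3,1)$. All the cohomology is even, so the Gysin sequences give
\[
\mathbb H_M=t_1+t_2+t_3+5\qquad\text{and}\qquad\mathbb H_M=t_1+t_2+t_3+6,
\]
respectively. The classes $\omega_1$, $\omega_2$ and $1$ span the standard representation, and $W_2H^2(M)$ is a sum of trivial ones. Formula \eqref{Eq:Tk} fixes $1$ and $W_2H^2(M)$, and adds $(\gamma\cdot\delta)\bigl(c_1(\xi_k)-c_1(\zeta_k)\bigr)$ to $\omega_\gamma$. This is a transvection of the same form as Sakai's translations.

\begin{thebibliography}{99}
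\bibitem{Bi} G. D. Birkhoff, The generalized Riemann problem for linear differential equations and the allied problems for linear difference and $q$-difference equations, Proc. Amer. Acad. Arts Sci. 49 (1913).
\bibitem{BvdP} T. Bridgeland and M. van der Put, Riemann--Hilbert for linear $q$-difference equations, arXiv:2612.33045.
\bibitem{BS} I. Burban and O. Schiffmann, On the Hall algebra of an elliptic curve, I, Duke Math. J. 161 (2012).
\bibitem{De71} P. Deligne, Th\'eorie de Hodge, II, Publ. Math. IH\'ES 40 (1971).
\bibitem{De87} P. Deligne, Le d\'eterminant de la cohomologie, Contemp. Math. 67 (1987).
\bibitem{FMP} M. Finkelberg, M. Matviichuk and A. Polishchuk, Elliptic zastava, arXiv:2011.11220.
\bibitem{Gr} J. A. Green, Hall algebras, hereditary algebras and quantum groups, Invent. Math. 120 (1995).
\bibitem{Ha} A. Harder, Mixed Hodge structures in log symplectic geometry, arXiv:2005.11367.
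\bibitem{HRV} T. Hausel and F. Rodriguez-Villegas, Mixed Hodge polynomials of character varieties, Invent. Math. 174 (2008).
\bibitem{JMR} N. Joshi, M. Mazzocco and P. Roffelsen, Segre surfaces and geometry of the Painlev\'e equations, Comm. Math. Phys. (2026).
\bibitem{JR} N. Joshi and P. Roffelsen, On the monodromy manifold of $q$-Painlev\'e VI and its Riemann--Hilbert problem, Comm. Math. Phys. 404 (2023).
\bibitem{LTX} J. Lin, Q. Tang and X. Xu, Monodromy and isomonodromy for linear $q$-difference systems with coefficient matrix $Ax+B$, arXiv:2608.29520.
\bibitem{LL} E. Looijenga and V. Lunts, A Lie algebra attached to a projective variety, Invent. Math. 129 (1997).
\bibitem{Me} A. Mellit, Cell decompositions of character varieties, arXiv:1905.10685.
\bibitem{ORS} Y. Ohyama, J.-P. Ramis and J. Sauloy, The space of monodromy data for the Jimbo--Sakai family of $q$-difference equations, arXiv:2005.10122.
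\bibitem{RS} J.-P. Ramis and J. Sauloy, Geometry of the space of monodromy data, arXiv:2301.04083.
\bibitem{RSZ} J.-P. Ramis, J. Sauloy and C. Zhang, Local analytic classification of $q$-difference equations, Ast\'erisque 355 (2013).
\bibitem{RoSt} P. Roffelsen and A. Stokes, On monodromy of monodromy surfaces, arXiv:2608.25594.
\bibitem{Sai} M. Saito, Mixed Hodge modules, Publ. RIMS 26 (1990).
\bibitem{Sak} H. Sakai, Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations, Comm. Math. Phys. 220 (2001).
\bibitem{SX} C. Shen and J. Xiao, The iterated geometric Green's formula, arXiv:2606.17928.
\bibitem{So} A. Soldatenkov, Limit mixed Hodge structures of hyperk\"ahler manifolds, Mosc. Math. J. 20 (2020).
\bibitem{Ve} M. Verbitsky, Cohomology of compact hyperk\"ahler manifolds and its applications, Geom. Funct. Anal. 6 (1996).
\end{thebibliography}

\end{document}
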